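\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\TT}{\mathsf T}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Hausdorff and packing spectra for arbitrary sets of limit points of branching random walks in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a branching random walk in $\R^d$ and a closed set $K$, let $E(K)$ be the set of infinite branches whose averages accumulate exactly on $K$. Attia and Barral computed the dimensions of $E(K)$ under a connectedness hypothesis on $K$. We remove this hypothesis. Assuming only that the Laplace transform of the walk is finite at one point, as it is whenever the mean offspring number is finite, we decide whether $E(K)$ is empty and compute its Hausdorff and packing dimensions, almost surely for all closed sets $K$ at once. The Hausdorff dimension is given by a minimal cut formula. Besides the multifractal spectrum, it involves the cost of a macroscopic jump, which the Laplace transform does not determine. No regularity of the tails is needed, and the critical case of dimension zero is included. When the Laplace transform is everywhere infinite we obtain a partial result, which covers all connected sets.
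\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Foreword about limit points and macroscopic jumps on the dyadic tree}\label{foreword}

Attach to the nodes of the dyadic tree independent variables with density $\frac12e^{-|x|}$, and average them along the branches. Roughly $e^{nf(\alpha)}$ nodes of generation $n$ have an average close to $\alpha$, where
$$
f(\alpha)=1-\sqrt{1+\alpha^2}+\log\big(1+\sqrt{1+\alpha^2}\big),
$$
provided that $\alpha$ lies in $I=\{f\ge0\}\approx[-1.90,1.90]$. By the main theorem of Attia and Barral \cite{AB}, for each closed interval $K\subset I$ the set $E(K)$ of branches whose averages accumulate exactly on $K$ has Hausdorff dimension $\min_Kf$.

With bounded increments, intervals would be the only possible sets of limit points. Here the largest increment of generation $n$ is of order $n$, so an average can cross a gap in one step. Among the $e^{nf(b)}$ nodes with average near $b>0$, a proportion of about $e^{-2bn}$ have a child with average near $-b$. This suggests that some branches oscillate between $b$ and $-b$ with no other limit point, and that
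\begin{equation}\label{twopoints}
\dim E(\{-b,b\})=f(b)-2b
\end{equation}
when the right hand side is non-negative, that is for $b$ up to about $0.33$. We will prove \eqref{twopoints} as a special case of a formula valid for every closed set. In general, one must also decide whether the averages can jump to infinity and back.

\subsection{Setting and statement of the main results}

We work in the model of \cite{AB}. Each node $u$ of a Galton--Watson tree $\TT$ has children $u1,\dots,uN_u$, which carry increments $X_{u1},\dots,X_{uN_u}\in\R^d$. The vectors $(N_u,X_{u1},X_{u2},\dots)$ are independent copies of a vector $(N,X_1,X_2,\dots)$, whose components may depend on each other in any way. We assume that $1\le N<\infty$ almost surely and $1<\E(N)\le\infty$.

Write $\TT_n$ for the $n$-th generation, $\partial\TT$ for the set of infinite branches, $t_{|n}$ for the node of generation $n$ on the branch $t$, and $[u]$ for the set of branches through $u$. Two branches whose last common node is in $\TT_n$ are at distance $e^{-n}$. Hausdorff and packing dimensions are denoted by $\dim$ and $\Dim$. For $u\in\TT_n$ put
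$$
S(u)=\sum_{k=1}^nX_{u_1\cdots u_k},\qquad a(u)=\frac{S(u)}n .
$$
For a closed set $K\subset\R^d$, possibly empty, let $E_X(K)$ be the set of $t\in\partial\TT$ such that the set of limit points of $(a(t_{|n}))_{n\ge1}$ in $\R^d$ equals $K$. These sets partition $\partial\TT$. Finally, let
$$
\wt P(q)=\log\E\sum_{i=1}^Ne^{\langle q|X_i\rangle},\qquad D=\dom\wt P=\{\wt P<\infty\},\qquad h=\wt P(0)\in(0,\infty].
$$
Except in Theorem~\ref{thm3} and Section~\ref{empty}, we assume that
\begin{equation}\label{H}
D\neq\emptyset .
\end{equation}
If $\E(N)<\infty$, this holds whatever the increments are. We then set
$$
f(\alpha)=\wt P^*(\alpha)=\inf_{q\in D}\big(\wt P(q)-\langle q|\alpha\rangle\big),\qquad I=\{\alpha\in\R^d:f(\alpha)\ge0\}.
$$
The function $f:\R^d\to[-\infty,\infty)$ is concave and upper semi-continuous. Since $\wt P$ is a closed proper convex function, Legendre duality \cite[Theorem 12.2]{Roc} gives $\sup f=h$.

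\subsubsection{Description of previous results}

The branches whose averages converge to a given $\alpha\in I$ form a set of dimension $f(\alpha)$. Under moment assumptions, this was proved simultaneously in $\alpha$ in \cite{B,BJ} for $d=1$, and in \cite{A} on the interior of $I$ for any $d$. Attia and Barral \cite{AB} dropped the moment assumptions and treated the class $\mathcal K$ of non-empty closed sets whose closed $\delta$-neighborhoods are pathwise connected for all $\delta>0$. Their Theorem 1.1 states that, almost surely, for all $K\in\mathcal K$ contained in $I$,
\begin{equation}\label{old}
\dim E_X(K)=\inf_Kf,\qquad
\Dim E_X(K)=\begin{cases}\sup_Kf&\text{if $K$ is compact},\\ h&\text{otherwise}.\end{cases}
\end{equation}
The lower bounds there come from a family of inhomogeneous Mandelbrot measures. In \cite{AB2}, assuming all exponential moments, the same authors computed $\dim E_X(K)$ for compact connected $K$ with respect to random metrics. The analogous results for ergodic averages \cite{Ol,PS} also concern connected sets. We know of no earlier computation of these dimensions for a branching random walk and a non-empty set $K\subset I$ outside $\mathcal K$.

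\subsubsection{Main results}

For real $r>0$, $x\in\R^d$ and $\epsilon>0$ let
$$
p(r,x,\epsilon)=\P\big(\exists\,i\le N:\ \|X_i-rx\|<r\epsilon\big),
$$
and define the \emph{jump cost}
$$
J(x)=\sup_{\epsilon>0}\ \liminf_{r\to\infty}\ -\frac1r\log p(r,x,\epsilon)\in[0,\infty].
$$
No convergence is assumed: $J$ records the most favorable scales $r$. The \emph{weight} of a jump from $\alpha$ to $\beta$ is
$$
w(\alpha,\beta)=f(\alpha)-J(\beta-\alpha)\in[-\infty,\infty).
$$

To follow unbounded averages we add at most two points to $\R^d$. Let
$$
C=\{v\in\R^d:\ \langle q|v\rangle\le0\text{ for all }q\in D\}.
$$
This is the recession cone of $I$. It equals $\{0\}$ exactly when $I$ is compact, or equivalently when $0$ is interior to $D$. The set $\mathcal E$ of \emph{ends} is defined as follows.
\begin{itemize}
\item If $C=\{0\}$, there is no end.
\item If $C$ is a line $\R v_0$, there are two ends $\pm\infty$, with basic neighborhoods $\{\pm\infty\}\cup\{\alpha:\pm\langle v_0|\alpha\rangle>R\}$.
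\item Otherwise there is one end $\infty$, with basic neighborhoods $\{\infty\}\cup\{\alpha:\|\alpha\|>R\}$.
\end{itemize}
The space $\wh I=I\cup\mathcal E$ is compact and metrizable (see Section~\ref{geom}). For $\omega\in\mathcal E$, let $C_\omega$ be the set of unit vectors $v\in C$ such that $rv\to\omega$ as $r\to\infty$. We say that $\omega$ is
\begin{itemize}
\item \emph{accessible} if $J(v)=0$ for some $v\in C_\omega$;
\item \emph{escapable} if, for some $v\in C_\omega$, we have $J(-v)=-\langle q|v\rangle$ for all $q\in D$.
\end{itemize}
When $\E(N)<\infty$, the second condition just says that $J(-v)=0$ for some $v\in C_\omega$. We extend $f$ and $w$ by setting $f(\omega)=w(\omega,\omega)=h$ and, for $\xi\in\R^d\cup\mathcal E$ with $\xi\ne\omega$ and for $\beta\in\R^d$,
$$
w(\xi,\omega)=\begin{cases}f(\xi)&\text{if $\omega$ is accessible},\\-\infty&\text{if not},\end{cases}
\qquad
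w(\omega,\beta)=\begin{cases}f(\beta)&\text{if $\omega$ is escapable},\\-\infty&\text{if not}.\end{cases}
$$
The \emph{minimal cut} of a non-empty compact set $L\subset\wh I$ is
\begin{equation}\label{Phi}
\Phi(L)=\inf\Big\{\sup_{A\times B}w:\ A,B\text{ non-empty and closed},\ A\cup B=L\Big\}.
\end{equation}
Let $\mathcal L(t)$ be the set of limit points of $(a(t_{|n}))_{n\ge1}$ in $\R^d\cup\mathcal E$, and let $\wh E_X(L)=\{t\in\partial\TT:\mathcal L(t)=L\}$.

\begin{thm}\label{thm1}
Assume \eqref{H}. With probability 1, every $\mathcal L(t)$ is a non-empty compact subset of $\wh I$, and for all non-empty compact $L\subset\wh I$ we have $\wh E_X(L)\ne\emptyset$ if and only if $\Phi(L)\ge0$. In this case
$$
\dim\wh E_X(L)=\Phi(L)\qquad\text{and}\qquad\Dim\wh E_X(L)=\sup_Lf .
$$
\end{thm}

This describes the whole partition of $\partial\TT$ into the sets $E_X(K)$. Below, $\overline K$ is the closure of $K$ in $\wh I$.

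\begin{thm}\label{thm2}
Assume \eqref{H}. With probability 1, $E_X(K)=\emptyset$ whenever $K\not\subset I$, and the following holds for all non-empty closed $K\subset I$.
\begin{enumerate}
\item Suppose that no end is both accessible and escapable. Then $E_X(K)\neq\emptyset$ if and only if $\Phi(\overline K)\ge0$. In this case $\dim E_X(K)=\Phi(\overline K)$, while $\Dim E_X(K)$ equals $\sup_Kf$ if $K$ is compact and $h$ otherwise.
\item Suppose that some end is both accessible and escapable. Then $E_X(K)\ne\emptyset$, $\dim E_X(K)=\inf_Kf$ and $\Dim E_X(K)=h$.
\end{enumerate}
Moreover, $E_X(\emptyset)$ is empty if $I$ is compact, and has both dimensions equal to $h$ otherwise.
\end{thm}

\begin{cor}\label{cor}
Suppose that $0$ is interior to $D$. The following holds with probability~1.
\begin{enumerate}
\item Let $d=1$. For all non-empty compact $K\subset I$,
$$
\dim E_X(K)=\min\Big\{\inf_Kf,\ \inf_{(b,c)}\big(f(b)-(c-b)J(1)\big),\ \inf_{(b,c)}\big(f(c)-(c-b)J(-1)\big)\Big\},
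$$
where $(b,c)$ runs over the bounded components of $\R\setminus K$. A negative value means that $E_X(K)$ is empty, and it is empty in no other case.
\item Let $d\ge2$ and let $I$ have non-empty interior. If $\max_{i\le N}\|X_i\|$ has finite exponential moments of all orders, every $\mathcal L(t)$ is connected. Otherwise, the branches for which $\mathcal L(t)$ is disconnected form a set of full Hausdorff dimension $h$.
\end{enumerate}
\end{cor}

When \eqref{H} fails, our answer is only partial. Let $\nu=\E\sum_{i\le N}\delta_{X_i}$ and let $H$ be the closed convex hull of its support. Working in the affine hull of $H$, we may assume that $H$ has non-empty interior.

\begin{thm}\label{thm3}
Suppose that $D=\emptyset$. With probability 1, $E_X(K)=\emptyset$ whenever $K\not\subset H$, and $\dim E_X(K)=\Dim E_X(K)=\infty$ for every non-empty closed $K\subset H$ with the following property: for each $\delta>0$, one can go from any point of $K$ to any other by a finite chain in $K$ each of whose steps $x$ satisfies $\|x\|<\delta$ or $J(x)<\infty$. Every $K\in\mathcal K$ has this property.
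\end{thm}

Remark~\ref{nogo} shows that, when $D=\emptyset$, the data $\nu$ and $J$ no longer determine which sets $E_X(K)$ are empty.

\subsection*{Examples and additional comments}

\noindent(1) (Connected sets.) We will see that $w(\xi,\xi)=f(\xi)$ and $w(\xi,\zeta)\le f(\zeta)$. Taking $A=L$ and $B$ a singleton in \eqref{Phi} gives $\Phi(L)\le\inf_Lf$, while $\sup_{A\times B}w\ge\inf_Lf$ whenever $A$ and $B$ meet. Hence
\begin{equation}\label{Phi2}
\Phi(L)=\min\Big\{\inf_Lf,\ \inf_{L=A\sqcup B}\ \sup_{A\times B}w\Big\},
\end{equation}
the second infimum being over ordered partitions into two non-empty closed sets. If $K\in\mathcal K$ and $K\subset I$, then $\overline K$ has no such partition. Indeed, $A\cap K$ and $B\cap K$ would be non-empty and at positive Euclidean distance, because two sequences whose difference tends to $0$ have the same limit points in $\wh I$. So $\Phi(\overline K)=\inf_Kf$, as in \eqref{old}.

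\medskip\noindent(2) ($\wt P$ does not determine the answer.) In Section~\ref{foreword} we have $\nu=e^{-|x|}\,\mathrm dx$ and $J(x)=|x|$, so Corollary~\ref{cor} gives \eqref{twopoints}. Here is another walk with the same $\nu$, hence the same $\wt P$. Let $\Delta_k=\{k\le|x|<k+1\}$, $p_k=\nu(\Delta_k)/\lceil e^{k^2}\rceil$ for $k\ge1$, and $p_0=1-\sum_{k\ge1}p_k$. Choose $k\ge0$ with probability $p_k$. If $k\ge1$ take $N=\lceil e^{k^2}\rceil$, and if $k=0$ take a random $N\ge1$ of mean $\nu(\Delta_0)/p_0>1$. Then draw the increments from the normalized restriction of $\nu$ to $\Delta_k$. Now $J=\infty$ off the origin, and $E_X(\{-b,b\})$ is empty for every $b>0$.

\medskip\noindent(3) (Excursions to infinity.) Let $d=N=2$, and let each increment have a standard Gaussian first coordinate and an independent Cauchy second coordinate. Then $f(\alpha)=\log2-\alpha_1^2/2$, $C=\{0\}\times\R$ and $J(0,\pm1)=0$. By Theorem~\ref{thm2}, every closed subset $K$ of the strip $I$ is a set of limit points, and $\Dim E_X(K)=\log2$ even if $K$ is a singleton.

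\medskip\noindent(4) Three assertions in the arXiv version of \cite{AB} need to be amended. First, it is remarked there that all sets of limit points are connected when $0$ is interior to $D$; \eqref{twopoints} shows otherwise. Second, by example (3), the packing dimension in \eqref{old} can fail for compact $K$. It is correct for the subset $\wh E_X(K)$ of branches with bounded averages, and in particular for the usual level sets. Third, when $D=\emptyset$ the set of possible levels is $H$, which need not be $\R^d$: take $\E(N)=\infty$ and increments in $\{0,1\}$.

\medskip\noindent(5) (Method.) We do not use Mandelbrot measures. We construct one random set of nodes inside which pieces of trajectory, with or without a final jump, can be concatenated freely (Proposition~\ref{spec}). The rest of the lower bound is deterministic, and so holds for all $L$ at once. Several ingredients are classical. Embedded Galton--Watson processes are used as in \cite{Big}, and the recursion in Proposition~\ref{spec} adapts the search for regular subtrees in \cite{CCD,PD}. Concatenation is the standard tool of \cite{FFW,Ol,PS,AB}. The linear cost of jumps under exponential tails is known from sample path large deviations \cite{LS}, and the description of limit sets by chains goes back to \cite{Bow}.

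\medskip
Theorem~\ref{thm1} is proved in Section~\ref{main}, Theorem~\ref{thm2} and Corollary~\ref{cor} in Section~\ref{conseq}, and Theorem~\ref{thm3} in Section~\ref{empty}. The facts we need about dimensions are listed in Section~\ref{app}.

\section{Dimensions of general level sets. Proof of Theorem~\ref{thm1}}\label{main}

\subsection{The jump cost and the geometry of $I$ at infinity}\label{geom}

We have $p(r,0,\epsilon)\to1$ as $r\to\infty$, and $p(r,\lambda x,\epsilon)=p(\lambda r,x,\epsilon/\lambda)$. Markov's inequality gives $p(r,x,\epsilon)\le\exp(\wt P(q)-r\langle q|x\rangle+r\epsilon\|q\|)$. Therefore
\begin{equation}\label{Jprop}
J(0)=0,\qquad J(\lambda x)=\lambda J(x)\quad(\lambda>0),\qquad J(x)\ge\langle q|x\rangle\quad(q\in D).
\end{equation}
The last inequality yields $f(\beta)\ge f(\alpha)-J(\beta-\alpha)$. Thus, for all $\xi,\zeta\in\R^d\cup\mathcal E$,
\begin{equation}\label{wf}
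w(\xi,\xi)=f(\xi),\qquad w(\xi,\zeta)\le\min(f(\xi),f(\zeta)).
\end{equation}
From the definitions of $f$ and $C$ we also get
\begin{equation}\label{rec}
f(\alpha+v)\ge f(\alpha)\qquad(\alpha\in\R^d,\ v\in C).
\end{equation}

Suppose that $C$ is $\{0\}$ or a line. Then $D\subset C^\perp$, and for each unit vector $v\in C^\perp$ there is $q\in D$ with $\langle q|v\rangle>0$. So $0$ cannot be separated from $D$ inside $C^\perp$, which means that $0\in D$ and $h<\infty$. By compactness of the unit sphere of $C^\perp$, there are also a finite set $Q\subset D$ and $R_0>0$ such that
\begin{equation}\label{tube}
\dist(\alpha,C)>R_0\ \Longrightarrow\ \langle q|\alpha\rangle\ge\wt P(q)+1\text{ for some }q\in Q.
\end{equation}
In these two cases let $\Sigma=\{\alpha:\dist(\alpha,C)\le R_0\}$. When there is one end let $\Sigma=\R^d$. In all cases $\wh\Sigma=\Sigma\cup\mathcal E$ is compact and metrizable, and $\wh I$ is a closed subset of it. We fix a compatible metric $\rho$ on $\wh\Sigma$.

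The next lemma is the reason why a line must be given two ends.

\begin{lem}\label{paths}
Let $\alpha_j,\beta_j\in I$ satisfy $\rho(\alpha_j,\beta_j)\to0$. Then $\alpha_j$ can be joined to $\beta_j$ by a continuous path in $I$ on which $f\ge\min(f(\alpha_j),f(\beta_j))$, and whose $\rho$-diameter tends to $0$.
\end{lem}

\begin{proof}
We must show that the infimum of the $\rho$-diameters of such paths tends to $0$. By compactness we may assume that $\alpha_j$ and $\beta_j$ converge to the same $\xi\in\wh I$. If $\xi\in\R^d$, or if there are two ends, the segment $[\alpha_j,\beta_j]$ is suitable, by concavity of $f$.

Suppose that $\xi$ is the only end. We may assume that $\alpha_j/\|\alpha_j\|\to v$ and $\beta_j/\|\beta_j\|\to v'$. Since $\langle q|\cdot\rangle\le\wt P(q)$ on $I$, both $v$ and $v'$ lie in $C$. They are joined by a path $\Gamma$ of unit vectors of $C$. Indeed, if $v'\neq-v$ we normalize $[v,v']$, and if $v'=-v$ we pass through a third unit vector of $C$, which exists because $C$ is not a line.

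Let $r=2(\|\alpha_j\|+\|\beta_j\|)$. Go by segments from $\alpha_j$ to $\alpha_j+rv$ and on to $\beta_j+rv$, follow $\beta_j+r\Gamma$, and return by a segment from $\beta_j+rv'$ to $\beta_j$. This path lies in $[\alpha_j,\beta_j]+C$, so the bound on $f$ follows from \eqref{rec}. For large $j$ we have $\langle\alpha_j|v\rangle>0$ and $\langle\beta_j|v'\rangle>0$, so all its points have norm at least $\min(\|\alpha_j\|,\|\beta_j\|)$. Hence these paths converge uniformly to $\xi$.
\end{proof}

\subsection{Upper bound for the Hausdorff dimensions}\label{upH}

For $U,V\subset\wh\Sigma$ let $Z_n(U)=\#\{u\in\TT_n:a(u)\in U\}$ and
$$
Z_n(U,V)=\#\{u\in\TT_n:\ a(u)\in U\text{ and }a(ui)\in V\text{ for some }i\le N_u\}.
$$
We count the parents of the jumping nodes, and not these nodes themselves; by example (2), the difference matters. We will use the bound
\begin{equation}\label{chernoff}
\E\,\#\{u\in\TT_n:\langle q|S(u)\rangle\ge y\}\le e^{n\wt P(q)-y}\qquad(q\in D,\ y\in\R).
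\end{equation}

\begin{lem}\label{moment}
Let $\xi,\zeta\in\wh\Sigma$ and $s\in\R$.
\begin{enumerate}
\item If $s>f(\xi)$, then $\E Z_n(U)=O(e^{ns})$ for some neighborhood $U$ of $\xi$.
\item If $s>w(\xi,\zeta)$, then $\E Z_n(U,V)=O(e^{ns})$ for some neighborhoods $U$ of $\xi$ and $V$ of $\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\xi$ is an end, use $\E\#\TT_n=e^{nh}$. Otherwise choose $q\in D$ and $\epsilon>0$ with $\wt P(q)-\langle q|\xi\rangle+\epsilon\|q\|<s$, and apply \eqref{chernoff} to the Euclidean ball $B(\xi,\epsilon)$.

(2) Suppose first that $\xi,\zeta\in\R^d$. Choose $q\in D$ and a real $c<J(\zeta-\xi)$ with $\wt P(q)-\langle q|\xi\rangle-c<s$. Let $U,V$ be the balls of radius $\epsilon$ around $\xi,\zeta$. Since
\begin{equation}\label{step}
X_{ui}/n=(1+1/n)\,a(ui)-a(u)\qquad(u\in\TT_n),
\end{equation}
the branching property gives, for large $n$,
$$
\E Z_n(U,V)\le e^{n(\wt P(q)-\langle q|\xi\rangle+\epsilon\|q\|)}\,p(n,\zeta-\xi,3\epsilon).
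$$
This is $O(e^{ns})$ if $\epsilon$ is small enough.

If $w(\xi,\zeta)$ equals $f(\xi)$ or $f(\zeta)$, the claim follows from (1), because $Z_n(U,V)\le\min(Z_n(U),Z_{n+1}(V))$. Two cases remain. For an end $\omega$, let $\mathbb S_\omega$ be the whole unit sphere if $\omega$ is the only end, and the singleton $C_\omega$ otherwise.

\smallskip
\emph{Case A: $\zeta=\omega$ is not accessible and $\xi\ne\omega$.} Here $f(\xi)<\infty$, since $h<\infty$ when there are two ends. So $\xi$ has a closed neighborhood $W\not\ni\omega$ with $\E Z_n(W)\le e^{Mn}$ for some $M$. Put $\mathbb S=\mathbb S_\omega$. Each $x\in\mathbb S$ has $J(x)>0$: otherwise \eqref{Jprop} would give $x\in C_\omega$, and $\omega$ would be accessible. Let $Z_{n,r}^{x,\epsilon}$ be the number of $u\in\TT_n$ with $a(u)\in W$ having a child such that $\|X_{ui}-rx\|<r\epsilon$. Its mean is $p(r,x,\epsilon)\,\E Z_n(W)$. Hence, for each $x\in\mathbb S$, there are $\epsilon,\eta,M,r_0>0$ such that
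\begin{equation}\label{far}
\E Z_{n,r}^{x,\epsilon}\le e^{Mn-\eta r}\qquad(n\ge1,\ r\ge r_0).
\end{equation}

\emph{Case B: $\xi=\omega$ is not escapable and $\zeta\in\R^d$.} Let $W$ be a bounded closed neighborhood of $\zeta$ and put $\mathbb S=-\mathbb S_\omega$. For each $x\in\mathbb S$ there is $q\in D$ with $J(x)>\langle q|x\rangle$. Otherwise $\langle q|x\rangle=J(x)\ge0$ for all $q\in D$, so that $-x\in C_\omega$ and $\omega$ would be escapable. Fix $c$ strictly between $\langle q|x\rangle$ and $J(x)$. Now let $Z_{n,r}^{x,\epsilon}$ be the number of $u\in\TT_n$ having a child such that $a(ui)\in W$ and $\|X_{ui}-rx\|<r\epsilon$. Such a node satisfies
$$
\langle q|S(u)\rangle=\langle q|S(ui)\rangle-\langle q|X_{ui}\rangle\ge-M'n-r\big(\langle q|x\rangle+\epsilon\|q\|\big),
$$
where $M'$ depends only on $q$ and $W$. By \eqref{chernoff} and the branching property, for small $\epsilon$ and large $r$,
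$$
\E Z_{n,r}^{x,\epsilon}\le\exp\big(n(\wt P(q)+M')+r(\langle q|x\rangle+\epsilon\|q\|-c)\big).
$$
So \eqref{far} holds in this case too.

\smallskip
We finish both cases together. Cover $\mathbb S$ by finitely many open balls $B(x_k,\epsilon_k/2)$, where $x_k\in\mathbb S$ satisfies \eqref{far} with constants $\epsilon_k,\eta_k,M_k$. Choose $R>0$ with $M_k-\eta_kR<s$ for all $k$.

Consider $y=\lambda'\alpha'-\lambda\alpha$, with $\alpha\in W\cap\Sigma$, $\alpha'\in\Sigma$ and $\lambda,\lambda'\in[1,2]$. As $\alpha'\to\omega$, we have $\|y\|\to\infty$ and $\dist(y/\|y\|,\mathbb S_\omega)\to0$, uniformly in $\alpha,\lambda,\lambda'$. With one end, this holds because $W$ is bounded. With two ends and $C_\omega=\{v\}$, it holds because $\langle v|y\rangle\to+\infty$ while $\dist(y,C)\le4R_0$.

Take $(U,V)=(W,W')$ in case A and $(U,V)=(W',W)$ in case B, where $W'$ is a small enough neighborhood of $\omega$. By \eqref{step}, if $a(u)\in U$ and $a(ui)\in V$, then $\|X_{ui}\|\ge Rn$ and $X_{ui}/\|X_{ui}\|\in B(x_k,\epsilon_k/2)$ for some $k$. With $r=\lceil\|X_{ui}\|\rceil$ and $n$ large, this gives $\|X_{ui}-rx_k\|\le1+r\epsilon_k/2<r\epsilon_k$. Consequently
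$$
\E Z_n(U,V)\le\sum_k\ \sum_{r\in\N,\ r\ge Rn}e^{M_kn-\eta_kr}=O(e^{ns}).\qedhere
$$
\end{proof}

The neighborhoods in Lemma~\ref{moment} can be taken in a countable base of open sets, and $s$ can be lowered to a rational number. By Markov's inequality and the Borel--Cantelli lemma, there is therefore an event of probability 1 on which both conclusions of the lemma hold \emph{without the expectations}, for all $\xi,\zeta,s$. By \eqref{tube} and \eqref{chernoff}, we may also assume that on this event $a(u)\in\Sigma$ for all but finitely many $u\in\TT$. We work on this event in this subsection and the next.

Each $\mathcal L(t)$ is then a non-empty compact subset of $\wh\Sigma$. It contains no point where $f<0$, since such a point has a neighborhood $U$ with $Z_n(U)=0$ for large $n$. So $\mathcal L(t)\subset\wh I$.

\begin{prop}\label{upper}
With probability 1, for all non-empty compact $L\subset\wh I$, the set $\wh E_X(L)$ is empty if $\Phi(L)<0$, and $\dim\wh E_X(L)\le\Phi(L)$ otherwise.
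\end{prop}

\begin{proof}
Let $s>\Phi(L)$, and choose $A,B$ as in \eqref{Phi} with $\sup_{A\times B}w<s$. Cover the compact set $A\times B$ by finitely many open sets $U_k\times V_k$ with $Z_n(U_k,V_k)=O(e^{ns})$. Their union contains $U\times V$ for some open sets $U\supset A$ and $V\supset B$. Hence $Z_n(U,V)=O(e^{ns})$.

Let $t\in\wh E_X(L)$. The sequence $a(t_{|n})$ eventually stays in $U\cup V$, and it visits each of $U$ and $V$ infinitely often. Take a large $m$ with $a(t_{|m})\in U$, and let $n+1$ be the first time after $m$ at which the sequence is in $V$. Then $a(t_{|n})\in U$. So $t_{|n}$ is counted by $Z_n(U,V)$ for infinitely many $n$. This is impossible if $s<0$. If $s\ge0$, it gives $\dim\wh E_X(L)\le s$ by (D1) of Section~\ref{app}.
\end{proof}

\subsection{Upper bound for the packing dimensions}

\begin{prop}\label{upperP}
With probability 1, $\Dim\wh E_X(L)\le\sup_Lf$ for all non-empty compact $L\subset\wh I$, and $\Dim\partial\TT\le h$.
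\end{prop}

\begin{proof}
We follow \cite[Section 2.3]{AB}. Let $s>\sup_Lf$. By compactness, $L$ has a neighborhood $U$ with $Z_n(U)=O(e^{ns})$. Each set $\{t:a(t_{|n})\in U\text{ for all }n\ge m\}$ has packing dimension at most $s$ by (D2), and these sets cover $\{t:\mathcal L(t)\subset L\}$. The choice $L=\wh I$ gives the last claim.
\end{proof}

\subsection{Lower bounds for the dimensions via concatenation of blocks}

\subsubsection{Blocks and their concatenation}\label{blocks}

A \emph{block} of length $\ell$ from $u\in\TT$ is a line of descent $u=u^0,u^1,\dots,u^\ell$ in $\TT$. We say that it has \emph{shape} $(\alpha,\beta,\epsilon)$ if
$$
\|S(u^k)-S(u)-k\alpha\|\le\epsilon\ell\quad(0\le k<\ell),\qquad\|S(u^\ell)-S(u)-\ell\beta\|\le\epsilon\ell .
$$
Thus the walk follows the slope $\alpha$, and its last step brings the average over the block to $\beta$. Let $Y_\ell(\alpha,\beta,\epsilon)$ be the number of such blocks from the root, and let
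$$
\Theta=\{(\alpha,\beta,s)\in\R^d\times\R^d\times\R:\ 0<s<w(\alpha,\beta)\}.
$$
Since $\#\TT_n\to\infty$ almost surely, the branching property gives the following fact.
\begin{quote}
$(*)$ If the tree, marked with its increments, has some property with positive probability, then almost surely the subtree rooted at some node of $\TT$ has this property.
\end{quote}

\begin{lem}\label{growth}
Let $0<s<f(\alpha)$ and $\epsilon>0$. Almost surely, $Y_n(\alpha,\alpha,\epsilon)\ge e^{sn}$ for all large $n$.
\end{lem}

\begin{proof}
The mean number of $u\in\TT_\ell$ with $S(u)$ in a given set is the mass of this set under $\nu^{*\ell}$. We claim that
\begin{equation}\label{cramer}
\liminf_{\ell\to\infty}\ell^{-1}\log\nu^{*\ell}\big(B(\ell\alpha,\ell\delta)\big)\ge f(\alpha)\qquad(\delta>0).
\end{equation}
For any probability measure $\nu_0$ on $\R^d$, with no moment assumption, Cram\'er's lower bound \cite[Theorem 6.1.3]{DZ} states that
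$$
\liminf_{\ell\to\infty}\ell^{-1}\log\nu_0^{*\ell}\big(B(\ell\alpha,\ell\delta)\big)\ge\inf_{q\in\R^d}\Big(\log\int e^{\langle q|x\rangle}\nu_0(\mathrm dx)-\langle q|\alpha\rangle\Big).
$$
Take $q_0\in D$ and $\nu_0(\mathrm dx)=e^{\langle q_0|x\rangle-\wt P(q_0)}\nu(\mathrm dx)$. The right hand side is then $f(\alpha)+\langle q_0|\alpha\rangle-\wt P(q_0)$. Undoing the change of measure bounds the left hand side of \eqref{cramer} from below by $f(\alpha)-\delta\|q_0\|$. As that side is non-decreasing in $\delta$, \eqref{cramer} follows.

Fix $\ell$ with $\nu^{*\ell}(B(\ell\alpha,\ell\epsilon/2))>e^{s\ell}$. Given a node $u$ and an integer $M$, consider the blocks of length $\ell$ from $u$ whose increments have norm at most $M$ and whose total displacement lies in $B(\ell\alpha,\ell\epsilon/2)$. Keep at most $M$ of them, the first ones in lexicographic order, and call their endpoints the offspring of $u$. This defines a Galton--Watson process with bounded offspring. By monotone convergence, its mean $m$ exceeds $e^{s\ell}>1$ for large $M$. Its normalized size is a martingale bounded in $L^2$, so the limit is positive with positive probability.

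By $(*)$, almost surely there are $u\in\TT$ and $c>0$ such that the process started at $u$ has at least $cm^k$ members in its $k$-th generation, for all $k$. Let $|u|+k\ell\le n<|u|+(k+1)\ell$, where $|u|$ is the generation of $u$. The members of generation $k+1$ have at least $cm^{k+1}/M$ distinct ancestors in $\TT_n$. Every ancestor $u'$ of a member satisfies $\|S(u')-|u'|\alpha\|\le\epsilon|u'|/2+c'$, with $c'$ independent of $u'$. The lemma follows.
\end{proof}

\begin{lem}\label{jump}
If $(\alpha,\beta,s)\in\Theta$ and $\epsilon>0$, then $\limsup_{\ell\to\infty}\P\big(Y_\ell(\alpha,\beta,\epsilon)\ge e^{s\ell}\big)=1$.
\end{lem}

\begin{proof}
Put $x=\beta-\alpha$, and choose $c>J(x)$ and $s'$ with $s+c<s'<f(\alpha)$. There are arbitrarily large $r$ with $p(r,x,\epsilon/4)\ge e^{-cr}$. For such $r$ let $n=\lceil r\rceil$ and $\ell=n+1$.

By Lemma~\ref{growth}, $Y_n(\alpha,\alpha,\epsilon/4)\ge e^{s'n}$ with probability tending to $1$. Given the first $n$ generations, the endpoints $u$ of these blocks have, independently and with probability at least $e^{-cn}$, a child with $\|X_{ui}-rx\|<r\epsilon/4$. For such a child and large $r$,
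$$
\|S(ui)-\ell\beta\|\le\epsilon n/2+\|\alpha\|+2\|x\|\le\epsilon\ell .
$$
Since $s'-c>s>0$, Chebyshev's inequality for the binomial law ends the proof.
\end{proof}

\begin{prop}\label{spec}
With probability 1, there is a non-empty set $G\subset\TT$ with the following property. For all $(\alpha,\beta,s)\in\Theta$ and $\epsilon>0$, there are infinitely many $\ell$ such that, from every $u\in G$, at least $e^{s\ell}$ blocks of length $\ell$ and shape $(\alpha,\beta,\epsilon)$ end in $G$.
\end{prop}

We call these lengths $\ell$ \emph{admissible} for $(\alpha,\beta,s,\epsilon)$.

\begin{proof}
Let $\Theta_0$ be a countable dense subset of $\Theta$. List the elements of $\Theta_0\times\{1/m:m\ge1\}$ as $(\alpha_j,\beta_j,s_j,\epsilon_j)_{j\ge1}$, each one appearing infinitely often. Applying Lemma~\ref{jump} with an exponent slightly larger than $s_j$, choose $\ell_j\ge j$ such that $b_j=\lceil e^{s_j\ell_j}\rceil$ satisfies
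$$
\P\big(Y_{\ell_j}(\alpha_j,\beta_j,\epsilon_j)<4b_j\big)+1/b_j\le2^{-j-1}.
$$
Say that a block has type $j$ if it has length $\ell_j$ and shape $(\alpha_j,\beta_j,\epsilon_j)$. Let $G_0=\TT$. Let $G_{k+1}$ be the set of nodes from which, for every $j$, at least $b_j$ blocks of type $j$ end in $G_k$. These sets decrease, and whether a node belongs to $G_k$ depends only on the marked subtree rooted at it.

We show by induction that the root is in $G_k$ with probability at least $1/2$. Assume this for $k$. Given the first $\ell_j$ generations, the nodes of $\TT_{\ell_j}$ belong to $G_k$ independently, each with probability at least $1/2$. A binomial variable with parameters $4b$ and $1/2$ is smaller than $b$ with probability at most $1/b$, by Chebyshev's inequality. So the root lies outside $G_{k+1}$ with probability at most $\sum_j2^{-j-1}=1/2$.

Thus the root is in $G=\bigcap_kG_k$ with probability at least $1/2$, and $G\ne\emptyset$ almost surely by $(*)$. Only finitely many blocks of type $j$ start from a given node. Hence, if this node is in $G$, at least $b_j$ of them end in $G$.

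Finally, let $(\alpha,\beta,s)\in\Theta$ and $\epsilon>0$. Since $s$ can be slightly increased within $\Theta$, there are infinitely many $j$ for which $s_j>s$ and the three numbers $\|\alpha_j-\alpha\|$, $\|\beta_j-\beta\|$, $\epsilon_j$ are at most $\epsilon/2$. Blocks of these types have shape $(\alpha,\beta,\epsilon)$.
\end{proof}

From now on we fix such a set $G$. No further null set will be removed.

\subsubsection{Cantor sets following a prescribed itinerary}\label{cantor}

\begin{prop}\label{realize}
Let $(\alpha_j,\beta_j,\sigma_j)_{j\ge1}$ be a sequence in $\Theta$ with $\|\beta_j-\alpha_{j+1}\|\to0$. There are a non-empty compact set $F\subset\partial\TT$ and integers $n_0<n_1<\cdots$ such that
$$
\lim_{j\to\infty}\ \max_{n_{j-1}\le n<n_j}\|a(t_{|n})-\alpha_j\|=0\qquad(t\in F),
$$
$\dim F\ge\liminf_j\sigma_j$ and $\Dim F\ge\limsup_j\sigma_j$.
\end{prop}

\begin{proof}
Put $x_j=\beta_j-\alpha_j$. Choose $s_j$ with $\sigma_j+J(x_j)<s_j<f(\alpha_j)$, and then $\theta_j\in(0,1)$ with $J(x_j)<\theta_js_j<s_j-\sigma_j$. Let $\beta_j'=\alpha_j+x_j/\theta_j$. By the homogeneity of $J$,
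\begin{equation}\label{theta}
w(\alpha_j,\beta'_j)>0\qquad\text{and}\qquad(1-\theta_j)s_j>\sigma_j .
\end{equation}
For every $j$, fix $s_j'\in(0,w(\alpha_j,\beta_j'))$ and a length $\ell_j$ admissible for $(\alpha_j,\alpha_j,s_j,1/j)$.

\smallskip
\emph{Construction.} Start from one node of $G$, of generation $n_0$. At the beginning of stage $j\ge1$ we have retained a finite subset of $G\cap\TT_{n_{j-1}}$. Take a large length $m_j$ admissible for $(\alpha_j,\beta'_j,s'_j,(1-\theta_j)/j)$, and set
$$
k_j=\Big\lceil\frac{(1-\theta_j)m_j}{\theta_j\ell_j}\Big\rceil,\qquad n_j=n_{j-1}+k_j\ell_j+m_j .
$$
Repeat the following operation $k_j$ times: replace each retained node by the endpoints of exactly $\lceil e^{s_j\ell_j}\rceil$ blocks from it, of length $\ell_j$ and shape $(\alpha_j,\alpha_j,1/j)$, ending in $G$. Then replace each retained node by the endpoint of a single block from it, of length $m_j$ and shape $(\alpha_j,\beta_j',(1-\theta_j)/j)$, ending in $G$.

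If $u\in\TT_{n_j}$ is retained and $u'$ is its ancestor in $\TT_{n_{j-1}}$, then
$$
\|S(u)-S(u')-(n_j-n_{j-1})\alpha_j-m_jx_j/\theta_j\|\le n_j/j .
$$
As $m_j\to\infty$ with the earlier stages fixed, $m_j/n_j\to\theta_j$ and $k_j\ell_j/n_j\to1-\theta_j$. By \eqref{theta}, we can therefore choose $m_j$ so large that, for all retained $u\in\TT_{n_j}$,
\begin{equation}\label{choice}
\|a(u)-\beta_j\|\le2/j,\qquad s_jk_j\ell_j\ge\sigma_jn_j,\qquad(1+s_{j+1})\ell_{j+1}\le n_j/j .
\end{equation}
Let $F$ be the set of branches passing through a retained node of each generation $n_j$.

\smallskip
\emph{Averages.} Let $t\in F$, $j\ge2$ and $n_{j-1}\le n<n_j$. We have
$$
\|S(t_{|n})-S(t_{|n_{j-1}})-(n-n_{j-1})\alpha_j\|\le2n/j .
$$
Indeed, the completed blocks of stage $j$ contribute at most $n/j$. The current block contributes at most $\ell_j/j\le n/j$ or, if it is the last one, at most $(1-\theta_j)m_j/j\le k_j\ell_j/j\le n/j$. With \eqref{choice} this gives
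$$
\|a(t_{|n})-\alpha_j\|\le\frac2j+\frac2{j-1}+\|\beta_{j-1}-\alpha_j\|,
$$
which tends to $0$.

\smallskip
\emph{Dimensions.} Let $\mu$ be the probability measure on $F$ obtained by sharing the mass equally at each replacement. Let $t\in F$ and $j\ge2$. If $n_{j-1}\le n<n_{j-1}+k_j\ell_j$, then by \eqref{choice}
$$
-\log\mu([t_{|n}])\ge\sigma_{j-1}n_{j-1}+s_j(n-n_{j-1}-\ell_j)\ge n\Big(\min(\sigma_{j-1},\sigma_j)-\frac1{j-1}\Big).
$$
If $n_{j-1}+k_j\ell_j\le n\le n_j$, then $-\log\mu([t_{|n}])\ge s_jk_j\ell_j\ge\sigma_jn$. Both lower bounds now follow from (D3).
\end{proof}

\subsubsection{Lower bounds for the dimensions of the sets $\wh E_X(L)$}

\begin{prop}\label{itinerary}
Let $L\subset\wh I$ be non-empty and compact, with $\Phi(L)\ge0$. There is a sequence $(\alpha_j,\beta_j)$ in $I^2$ such that $w(\alpha_j,\beta_j)>0$, $\|\beta_j-\alpha_{j+1}\|\to0$, the set of limit points of $(\alpha_j)$ in $\wh I$ is $L$, and
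$$
\liminf_jw(\alpha_j,\beta_j)\ge\Phi(L),\qquad\limsup_jw(\alpha_j,\beta_j)\ge\sup_Lf .
$$
\end{prop}

\begin{proof}
Call a sequence $(\xi_j,\zeta_j)$ in $\wh I^{\,2}$ \emph{adapted} if $\rho(\zeta_j,\xi_{j+1})\to0$, the set of limit points of $(\xi_j)$ is $L$, and the weights $w(\xi_j,\zeta_j)$ are larger than $-\infty$ and satisfy the two inequalities above. We build an adapted sequence and then improve it three times.

\smallskip
\emph{Step 1: from cuts to chains.} Fix $s<\Phi(L)$ and $\delta>0$. Consider finite chains in $L$ each of whose steps $\xi\to\zeta$ satisfies $\rho(\xi,\zeta)<\delta$ or $w(\xi,\zeta)>s$. The set $A$ of points that can be reached from a given point is non-empty, open and closed in $L$. If $B=L\setminus A$ were non-empty, \eqref{Phi} would provide $(\xi,\zeta)\in A\times B$ with $w(\xi,\zeta)>s$, and $\zeta$ would be in $A$. So any point of $L$ can be reached from any other.

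The function $f$ is upper semi-continuous on $\wh I$, so it attains its supremum over $L$ at some $\xi_*$. Let $s_m$ increase strictly to $\Phi(L)$. For each $m$, take a chain with parameters $(s_m,1/m)$ from $\xi_*$ to $\xi_*$ through a $1/m$-dense subset of $L$. Turn it into a list of pairs by writing $(\xi,\xi)$ for each of its points, and inserting $(\xi,\zeta)$ for each step with $\rho(\xi,\zeta)\ge1/m$. All these pairs have weight larger than $s_m$, because $w(\xi,\xi)=f(\xi)\ge\Phi(L)$ by \eqref{Phi2}. The concatenation of these lists is adapted.

\smallskip
\emph{Step 2: removing the ends.} Each pair of weight larger than $-\infty$ that involves an end is the limit, as $r\to\infty$, of pairs in $I^2$ chosen as follows.
\begin{itemize}
\item For $(\alpha,\omega)$, take $(\alpha,\alpha+rv)$ with $v\in C_\omega$ and $J(v)=0$. Its weight is $f(\alpha)$.
\item For $(\omega,\beta)$, take $(\beta+rv,\beta)$ with $v$ as in the definition of an escapable end. Then $f(\beta+rv)=f(\beta)+rJ(-v)$, so the weight is $f(\beta)$.
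\item For $(\omega,\omega)$, take $(\alpha+rv,\alpha+rv)$ with $v\in C_\omega$ and any $\alpha\in I$. The weight is at least $f(\alpha)$.
\item For distinct ends $(\omega',\omega)$, take $(\alpha-rv,\alpha+rv)$ with $v\in C_\omega$ and any $\alpha\in I$. Here $J(v)=0$ and $\pm v\in C$, so the weight is $f(\alpha)$.
\end{itemize}
Since $\sup_If=h$, we can replace each $(\xi_j,\zeta_j)$ by a pair $(\alpha_j,\beta_j)\in I^2$ whose coordinates are $1/j$-close to the old ones for $\rho$, and whose weight $w_j$ is at least $\min(j,w(\xi_j,\zeta_j)-1/j)$. The new sequence is adapted.

\smallskip
\emph{Step 3: making the weights positive.} This is the step that handles $\Phi(L)=0$. Fix $\alpha_0$ with $f(\alpha_0)>0$, and let $T_\lambda\alpha=(1-\lambda)\alpha+\lambda\alpha_0$ for $0<\lambda<1$. As $f$ is concave and $J$ is homogeneous,
$$
w(T_\lambda\alpha,T_\lambda\beta)\ge(1-\lambda)w(\alpha,\beta)+\lambda f(\alpha_0).
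$$
Let $\lambda_j=1/j+\max(0,-w_j)/f(\alpha_0)$. This tends to $0$ because $\liminf_jw_j\ge0$. Discard the finitely many $j$ with $\lambda_j\ge1$ and apply $T_{\lambda_j}$ to the $j$-th pair. All the weights become positive. Along any subsequence on which $\alpha_j$ converges in $\wh I$, the points $T_{\lambda_j}\alpha_j$ have the same limit. So $\rho(T_{\lambda_j}\alpha_j,\alpha_j)\to0$, and likewise for $\beta_j$. The sequence is still adapted, and we keep the notation $(\alpha_j,\beta_j)$ for it.

\smallskip
\emph{Step 4: closing the Euclidean gaps.} Join $\beta_j$ to $\alpha_{j+1}$ by a path given by Lemma~\ref{paths}. By \eqref{wf}, on this path $f$ is at least the smaller of the weights of the $j$-th and $(j+1)$-th pairs. Choose finitely many points $\gamma$ along the path, including its endpoints, with consecutive Euclidean distances at most $1/j$, and insert the pairs $(\gamma,\gamma)$. The $\rho$-diameters of the paths tend to $0$, so no new limit point appears. The resulting sequence has all the required properties.
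\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm1}]
Let $\Phi(L)\ge0$. Apply Proposition~\ref{realize} to the sequence of Proposition~\ref{itinerary}, with $\sigma_j=\frac j{j+1}w(\alpha_j,\beta_j)$. For $t\in F$, the sequences $(a(t_{|n}))$ and $(\alpha_j)$ have the same limit points in $\R^d\cup\mathcal E$. Hence $\emptyset\ne F\subset\wh E_X(L)$, $\dim F\ge\Phi(L)$ and $\Dim F\ge\sup_Lf$. The remaining assertions were proved in Section~\ref{upH} and Proposition~\ref{upperP}.
\end{proof}

\section{The sets $E_X(K)$. Proofs of Theorem~\ref{thm2} and Corollary~\ref{cor}}\label{conseq}

\subsection{Proof of Theorem~\ref{thm2}}

The set $E_X(K)$ is the union of the sets $\wh E_X(L)$ over the non-empty compact $L\subset\wh I$ with $L\cap\R^d=K$. There are at most four such $L$, and none if $K\not\subset I$. Since $\Phi(\{\omega\})=h$ for each end $\omega$, the assertion about $K=\emptyset$ follows. Now let $\emptyset\neq K\subset I$. Note that when there are two ends we have $D\subset C^\perp$, so one of them is escapable exactly when the other is accessible.

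(1) Suppose that $L\cap\R^d=K$ and $L\ne\overline K$. Then $L$ contains an end $\omega\notin\overline K$, and $L'=L\setminus\{\omega\}$ is non-empty and closed. If $\omega$ is not accessible, then $w=-\infty$ on $L'\times\{\omega\}$. If it is not escapable, then $w=-\infty$ on $\{\omega\}\times L'$. Either way $\Phi(L)=-\infty$. So $E_X(K)=\wh E_X(\overline K)$ and Theorem~\ref{thm1} applies. The set $\overline K$ contains an end exactly when $K$ is unbounded, which gives the packing dimension.

(2) Here every end is accessible and escapable, so $w(\xi,\omega)=w(\omega,\xi)=f(\xi)$ for all $\xi\in\wh I$ and $\omega\in\mathcal E$. Let $L=K\cup\mathcal E$. In any cover $L=A\cup B$, one of the two sets contains an end, so $\sup_{A\times B}w\ge\inf_Kf$. Thus $\Phi(L)=\inf_Kf\ge0$ and $\sup_Lf=h$. By \eqref{Phi2}, no other choice of $L$ gives larger dimensions. \qed

\subsection{Proof of Corollary~\ref{cor}}

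There is no end, so $E_X(K)=\wh E_X(K)$.

(1) Let $(b,c)$ be a gap of $K$, and let $A=K\cap(-\infty,b]$ and $B=K\cap[c,\infty)$. For $(\alpha,\beta)\in A\times B$, \eqref{Jprop} and \eqref{wf} give
$$
w(\alpha,\beta)\le w(\alpha,b)-(c-b)J(1)\le f(b)-(c-b)J(1)=w(b,c).
$$
So $\Phi(K)\le w(b,c)$, and in the same way $\Phi(K)\le w(c,b)$. Conversely, for any partition of $K$ into non-empty closed sets $A$ and $B$, a closest pair in $A\times B$ consists of the two endpoints of a gap. We conclude by \eqref{Phi2}.

(2) If $\max_{i\le N}\|X_i\|$ has all exponential moments, then $J=\infty$ off the origin, and $\Phi(K)=-\infty$ for every disconnected $K$. Conversely, suppose that $J=\infty$ on the unit sphere. Covering the sphere by finitely many balls, as in the proof of Lemma~\ref{moment}, gives $\P(\max_{i\le N}\|X_i\|\ge r)=O(e^{-cr})$ for every $c$.

So if some exponential moment is infinite, there is a unit vector $x$ with $J(x)<\infty$. Let $\alpha$ be interior to $I$, and let $K_\epsilon$ be the union of the spheres of radii $\epsilon$ and $2\epsilon$ around $\alpha$. These spheres are connected. The pairs $(\alpha+\epsilon x,\alpha+2\epsilon x)$ and $(\alpha-2\epsilon x,\alpha-\epsilon x)$ show that $\Phi(K_\epsilon)\ge\inf_{K_\epsilon}f-\epsilon J(x)$, which tends to $f(\alpha)$ as $\epsilon\to0$. By concavity, the supremum of $f$ over the interior of $I$ is $h$. \qed

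\section{The case $\dom\wt P=\emptyset$. Proof of Theorem~\ref{thm3}}\label{empty}

Almost surely all the averages lie in $H$, which proves the first assertion. For the second one, redefine $f$ as $+\infty$ on $H$ and $-\infty$ elsewhere. Put $w(\alpha,\beta)=+\infty$ if $\alpha\in H$ and $J(\beta-\alpha)<\infty$, and $w(\alpha,\beta)=-\infty$ otherwise. In Sections~\ref{blocks} and~\ref{cantor}, hypothesis \eqref{H} served only to prove \eqref{cramer}. We check that \eqref{cramer} holds for the new $f$. Since $\delta$ is arbitrary and the interior of $H$ is dense in $H$, we may assume that $\alpha$ is interior to $H$.

We use the truncation of \cite{AB}. Let $\nu_M=\E\sum_{i\le N\wedge M}\mathbf 1_{\{\|X_i\|\le M\}}\delta_{X_i}$ and
$$
g_M(q)=\log\int e^{\langle q|x-\alpha\rangle}\nu_M(\mathrm dx).
$$
For large $M$, the point $\alpha$ is interior to the convex hull of the support of $\nu_M$, so the continuous function $g_M$ has compact sublevel sets. Moreover $g_M$ increases pointwise to $+\infty$, because $D=\emptyset$. For each $s$, the compact sets $\{g_M\le s\}$ thus decrease to $\emptyset$, and so $\inf g_M\to\infty$. Cram\'er's lower bound, applied to the normalization of $\nu_M\le\nu$, shows that the left hand side of \eqref{cramer} is at least $\inf g_M$. It is therefore infinite.

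Hence Proposition~\ref{realize} is available. Let $K$ be as in the theorem, and let $(\gamma_k)$ be a dense sequence in $K$. For each $m$, take a chain with $\delta=1/m$ from $\gamma_1$ to $\gamma_1$ through $\gamma_2,\dots,\gamma_m$. Turn these chains into lists of pairs as in Step 1 of Proposition~\ref{itinerary}, using the Euclidean distance, and concatenate them. We get pairs $(\alpha_j,\beta_j)$ of infinite weight such that $\|\beta_j-\alpha_{j+1}\|\to0$ and the set of limit points of $(\alpha_j)$ in $\R^d$ is $K$. Proposition~\ref{realize} with $\sigma_j=j$ ends the proof. \qed

\begin{rem}\label{nogo}
Let $d=1$. Let the $X_i$ be independent standard Gaussian variables, independent of $N$, and let $\P(N\ge k)=k^{-\gamma}$ with $\gamma\in\{1/2,1\}$. The two models have the same $\nu$, and $D=\emptyset$. Both have $J=\infty$ off the origin, since $\P(\max_{i\le N}|X_i|>r)\le\E(N^{1/4})(2e^{-r^2/2})^{1/4}$. Yet they have different sets of limit points.

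Let $\gamma=1$. Keep only the first $\lfloor\exp((n+m)^{3/2})\rfloor$ children of each node of generation $n$. Since $\E(N\wedge M)\le1+\log M$, generation $n$ of the pruned tree has mean size at most $(2(n+m)^{3/2})^n$. So the pruned tree differs from $\TT$ with probability at most $\sum_{k\ge m}(2k^{3/2})^ke^{-k^{3/2}}$, which tends to $0$ as $m\to\infty$. The Gaussian tail bound and the Borel--Cantelli lemma then give $\max_{u\in\TT_n}|X_u|=o(n)$ almost surely. By \eqref{step}, $E_X(\{0,1\})=\emptyset$.

Let $\gamma=1/2$. Keeping the children whose increment is within $\epsilon/2$ of $\alpha$ gives a Galton--Watson process whose offspring tail is of order $k^{-1/2}$. By Davies' theorem \cite{Dav}, the logarithm of its $n$-th generation size, divided by $2^n$, has a positive limit almost surely on survival. By $(*)$, Lemma~\ref{growth} then holds with $e^{n^3}$ in place of $e^{sn}$. As $p(r,x,\epsilon)\ge e^{-O(r^2)}$, the proof of Lemma~\ref{jump} works for all $\alpha,\beta$ and $s>0$. So the proof above applies with $J$ replaced by $0$, and $\dim E_X(\{0,1\})=\infty$.
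\end{rem}

\section{Appendix: Hausdorff and packing dimensions}\label{app}

The balls of $\partial\TT$ are the cylinders $[u]$, and a cylinder of generation $n$ is given size $e^{-n}$. Both dimensions are monotone and countably stable, and $\dim\le\Dim$. We have used the following standard facts; see \cite[Chapter 2]{Fal}, whose arguments apply with cylinders in place of Euclidean balls. Let $s\ge0$.

\medskip\noindent(D1) If $\mathcal U_n\subset\TT_n$ and $\#\mathcal U_n=O(e^{ns})$, then the set of branches $t$ with $t_{|n}\in\mathcal U_n$ for infinitely many $n$ has Hausdorff dimension at most $s$.

\medskip\noindent(D2) A set that meets $O(e^{ns})$ cylinders of generation $n$ has packing dimension at most $s$.

\medskip\noindent(D3) Let $\mu$ be a Borel probability measure on a compact set $F\subset\partial\TT$. If $\liminf_n-n^{-1}\log\mu([t_{|n}])\ge s$ for all $t\in F$, then $\dim F\ge s$. If the same holds with $\limsup$, then $\Dim F\ge s$.

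\begin{thebibliography}{99}

\bibitem{A} N. Attia, On the multifractal analysis of the branching random walk in $\R^d$, \emph{J. Theoret. Probab.} 27 (2014), 1329--1349.

\bibitem{AB} N. Attia and J. Barral, Hausdorff and packing spectra, large deviations, and free energy for branching random walks in $\R^d$, \emph{Comm. Math. Phys.} 331 (2014), 139--187. Statements are quoted from arXiv:1305.2034.

\bibitem{AB2} N. Attia and J. Barral, Multifractal analysis and Erd\"os--R\'enyi laws of large numbers for branching random walks in $\R^d$, arXiv:2210.01092.

\bibitem{B} J. Barral, Continuity of the multifractal spectrum of a random statistically self-similar measure, \emph{J. Theoret. Probab.} 13 (2000), 1027--1060.

\bibitem{BJ} J. Barral and X. Jin, Multifractal analysis of complex random cascades, \emph{Comm. Math. Phys.} 297 (2010), 129--168.

\bibitem{Big} J. D. Biggins, Chernoff's theorem in the branching random walk, \emph{J. Appl. Probab.} 14 (1977), 630--636.

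\bibitem{Bow} R. Bowen, $\omega$-limit sets for Axiom A diffeomorphisms, \emph{J. Differential Equations} 18 (1975), 333--339.

\bibitem{CCD} J. T. Chayes, L. Chayes and R. Durrett, Connectivity properties of Mandelbrot's percolation process, \emph{Probab. Theory Related Fields} 77 (1988), 307--324.

\bibitem{Dav} P. L. Davies, The simple branching process: a note on convergence when the mean is infinite, \emph{J. Appl. Probab.} 15 (1978), 466--480.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Fal} K. J. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{FFW} A.-H. Fan, D.-J. Feng and J. Wu, Recurrence, dimension and entropy, \emph{J. London Math. Soc.} 64 (2001), 229--244.

\bibitem{LS} J. Lynch and J. Sethuraman, Large deviations for processes with independent increments, \emph{Ann. Probab.} 15 (1987), 610--627.

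\bibitem{Ol} L. Olsen, Multifractal analysis of divergence points of deformed measure theoretical Birkhoff averages, \emph{J. Math. Pures Appl.} 82 (2003), 1591--1649.

\bibitem{PD} A. G. Pakes and F. M. Dekking, On family trees and subtrees of simple branching processes, \emph{J. Theoret. Probab.} 4 (1991), 353--369.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, On the topological entropy of saturated sets, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 929--956.

\bibitem{Roc} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
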